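# A short proof of the limit theorem for volatility and jump activity estimation in the stable CIR model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Clément proved that a moment estimator of the volatility, jump scale and jump activity of a stable Cox–Ingersoll–Ross process is asymptotically mixed normal, with a non-diagonal rate. We derive their theorem from one estimate for a scalar Riccati equation. This estimate controls the bias, the variance and the asymptotic independence needed for stable convergence. The proof needs no moment bounds, Euler coupling, stable densities, martingale representation or general central limit theorem. It also weakens the hypotheses and gives uniqueness of the three-parameter estimator on compact sets.

## 1. The theorem and what is new

### Setting

On $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$, let $B$ be a Brownian motion and $L$ an independent spectrally positive stable Lévy process, with
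$$\mathbb E e^{izL_1}=\exp\{-|z|^\alpha(1-i\tan(\pi\alpha/2)\operatorname{sgn}z)\}.$$
Let $X$ solve
$$dX_t=(a-bX_t)\,dt+\sigma\sqrt{X_t}\,dB_t+(\delta X_{t-})^{1/\alpha}dL_t,\qquad X_0=x_0>0,\tag{1}$$
where $a,\sigma,\delta>0$, $b\in\mathbb R$ and $1<\alpha<2$. The true parameter is $\theta_0=(\sigma^2,\delta,\alpha)$. A generic point of $\Theta=(0,\infty)^2\times(1,2)$ is written $\theta=(s,\kappa,\beta)$.

We observe $X_0,X_h,\dots,X_{nh}$, where $h=h_n\to0$. Fix $p>1/2$ and put
$$u=(\ln(1/h))^{-p},\qquad \ell=\ln(u/\sqrt h),\qquad \varepsilon=u^\alpha h^{1-\alpha/2},$$
$$t_j=2jh,\qquad x_j=X_{t_j},\qquad \rho_j=\frac{u\,(X_{t_j+2h}-2X_{t_j+h}+X_{t_j})}{\sqrt{hx_j}}.$$
Sums over $j$ run over $0\le j<N=\lfloor n/2\rfloor$.

Let $K:\mathbb R\to[0,1]$ be any even smooth function equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Define $f=(f_1,f_2,f_3)^\top$ by
$$f_1(v)=\cos v,\qquad f_2(v)=1-K(v),\qquad f_3(v)=f_2(2v).$$
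(The choice in [1] is $K(v)=(1+\exp(\frac1{2-|v|}+\frac1{1-|v|}))^{-1}$ for $1<|v|<2$. It is misprinted there with a minus sign between the fractions. That sign would make $K$ discontinuous, whereas [1] describes and uses $K$ as smooth.)

Let $P_\theta g(x)$ be the integral of $g$ against the law with characteristic function
$$y\mapsto\phi_\theta(x,y)=\exp\{-su^2y^2-2\kappa u^\beta(hx)^{1-\beta/2}|y|^\beta\}.$$
The estimating function of [1] is
$$F_n(\theta)=\frac1n\sum_j\big[f(\rho_j)-P_\theta f(x_j)\big].$$

To describe the limit, set
$$\psi_g(\beta)=c_\beta\int_{\mathbb R}\frac{g(v)-g(0)}{|v|^{1+\beta}}\,dv,\qquad c_\beta=-\frac{\beta(\beta-1)}{\Gamma(2-\beta)\cos(\pi\beta/2)}.$$
Write $\psi=\psi_{f_2}>0$, so that $\psi_{f_3}(\beta)=2^\beta\psi(\beta)$. For a probability measure $\mu$ specified below, put $I(\beta)=\int x^{1-\beta/2}\mu(dx)$. With all functions of $\beta$ evaluated at $\beta=\alpha$, define
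$$\Sigma=\frac12\begin{pmatrix}2\sigma^4&0&0\\0&\delta I\psi_{f_2^2}&\delta I\psi_{f_2f_3}\\0&\delta I\psi_{f_2f_3}&\delta I\psi_{f_3^2}\end{pmatrix},\qquad
W=\frac12\begin{pmatrix}1&0&0\\0&-\psi I&-\delta\,\partial_\beta(\psi I)\\0&-2^\beta\psi I&-\delta\,\partial_\beta(2^\beta\psi I)\end{pmatrix},$$
$$\Lambda_n=\frac1{\sqrt n}\begin{pmatrix}1&0&0\\0&\varepsilon^{-1/2}&-\delta\ell\,\varepsilon^{-1/2}\\0&0&\varepsilon^{-1/2}\end{pmatrix}.$$
The matrix $\Sigma$ is positive definite because $f_2$ and $f_3$ are linearly independent. Also $\det W=\frac18\delta\,2^\alpha(\psi I)^2\ln2\ne0$.

**Theorem 1.** *Assume $nh=1$ and $2a\ge\sigma^2$, and let $\mu(g)=\int_0^1g(X_t)\,dt$. There are random vectors $\hat\theta_n$ such that $\mathbb P(F_n(\hat\theta_n)=0)\to1$, $\hat\theta_n\to\theta_0$ in probability, and*
$$\Lambda_n^{-1}(\hat\theta_n-\theta_0)\longrightarrow W^{-1}\Sigma^{1/2}\mathcal N\quad\text{stably in law},$$
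*where $\mathcal N$ is a standard Gaussian vector independent of $\mathcal F$.*

**Theorem 2.**

*(a) Assume $b>0$, $a>\sigma^2$, $nh\to\infty$ and $nh^{2-\alpha/2}u^{-\alpha}\to0$. Then the conclusion of Theorem 1 holds with convergence in law, with $\mu$ the invariant law of $X$.*

*(b) In either regime, let $\mathcal K\subset\Theta$ be a compact neighbourhood of $\theta_0$. With probability tending to one, $\hat\theta_n$ is the only zero of $F_n$ in $\mathcal K$.*

*(c) If $\alpha$ is known and only $f_1,f_2$ are used, all these statements hold for $(\sigma^2,\delta)$, with the upper left $2\times2$ blocks of the matrices.*

### Previous work

Mies [10] introduced this moment method for Lévy processes and obtained a non-diagonal rate. Such rates had appeared for pure-jump stable processes in [2]. Cosines of differenced increments were used for volatility estimation by Jacod and Todorov [6].

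Theorem 1 under the stronger assumption $a>\sigma^2$ is the main result of Bayraktar and Clément [1, Theorem 3.1]. They also prove uniqueness when $\alpha$ is known [1, Theorem 3.2]. They prove Theorem 2(a) when $nh^{2/\alpha+\alpha/2-1-\epsilon_0}\to0$ for some $\epsilon_0>0$ [1, Theorem 3.3]. That condition is strictly stronger than ours, since
$$(2-\alpha/2)-(2/\alpha+\alpha/2-1)=(\alpha-1)(2-\alpha)/\alpha>0.$$
To my knowledge, the proof in [1] is the only earlier proof.

### What is new

The main contribution is the proof. The weaker hypotheses and the three-parameter uniqueness are by-products.

| Step in [1] | Replacement here |
|---|---|
| Moment bounds for $X$, $1/X$ and stochastic integrals (Proposition 4.1) | Not needed for Theorem 1 |
| Euler coupling, with an Itô expansion of $\sqrt X$ (Lemma 4.1) | An estimate for a scalar ODE (Lemma 3) |
| Tail expansion of the stable density (Lemma 4.2) | An elementary inequality for $e^{-t}$ (Lemma 4) |
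| Jacod's stable limit theorem, verified through martingale representation (Proposition 4.2, Lemma 5.1) | Lemma 3 again, and a telescoping sum |
| Laws of large numbers uniform in the parameter, and the Mies–Podolskij theorem on estimating equations (Proposition 4.3, Section 5.2) | A change of variable and the contraction principle |

The key observation is that an exponential weight on the endpoint of a block only changes the initial value in the Riccati equation. The computation of the bias therefore also gives the asymptotic independence required for stable convergence. The method relies on the affine structure of (1).

Some ingredients are borrowed. The leading error in a short-time characteristic function is imaginary; see [6] and the general expansions in [3]. The Fourier formulas for $\psi$ and for the derivatives of $P_\theta f$ appear in [1]. Proving a stable limit through weak convergence of a product goes back to McLeish [9] and Hall and Heyde [5, Chapter 3]. All of these steps are proved below.

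## 2. Preliminaries

The proof of Theorem 1 uses two standard facts about (1). Both are also used in [1], the first with real arguments. Write $\mathbb E_x$ for expectation when $X_0=x$.

**Affine transform formula** ([7, Section 3], [4, Theorem 2.7]). The process $X$ is Markov, and for $\operatorname{Re}z\le0$,
$$\mathbb E_xe^{zX_t}=\exp\Big\{xv_t(z)+a\int_0^tv_{t'}(z)\,dt'\Big\}.\tag{2}$$
Here $\operatorname{Re}v_t\le0$, $v_t$ is real when $z$ is real, and
$$\dot v_t=R(v_t),\qquad v_0=z,\qquad R(z)=\frac{\sigma^2}2z^2-bz-\frac{\delta\,(-z)^\alpha}{\cos(\pi\alpha/2)}.$$

**Positivity** ([7, Proposition 3.4]). If $2a\ge\sigma^2$, then almost surely $X$ never vanishes.

Put $V=V(x)=x+1/x$. By (1), $X_{t-}=0$ would force $X_t=0$, so positivity gives $\sup_{t\le1}V(X_t)<\infty$ almost surely. When $nh=1$, convergence of Riemann sums therefore gives
$$\frac1n\sum_jV(x_j)=O_{\mathbb P}(1),\qquad \frac1n\sum_jg(x_j)\xrightarrow{\mathbb P}\frac12\mu(g)\quad\text{for continuous }g=O(\sqrt V).\tag{3}$$

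Put $r=h^{(3-\alpha)/2}$. We have $\varepsilon=he^{\alpha\ell}$, $\ell\to\infty$ and $nr^2/\varepsilon=nh^{2-\alpha/2}u^{-\alpha}$. Hence
$$\varepsilon=o(u^4),\qquad r=o(\varepsilon),\qquad nr^2=o(\varepsilon),\qquad n\varepsilon\ge e^{\alpha\ell}.\tag{4}$$

Throughout, $n$ is large. The symbols $O$ and $o$ are deterministic and **uniform in $x>0$**. For example, $o(V)$ denotes a term bounded by $V(x)$ times a null sequence.

## 3. The Riccati estimate

Under $\mathbb E_x$, write
$$\rho=\frac{u\,(X_{2h}-2X_h+x)}{\sqrt{hx}},\qquad T=\exp\{-q(X_{2h}/x-1)\},\quad q\ge0.$$
Note that $0<T\le e^q$.

**Lemma 3.** *Uniformly for $y\in\mathbb R$ and for $q$ in a bounded subset of $[0,\infty)$,*
$$\mathbb E_x[T\cos(y\rho)]=\phi_{\theta_0}(x,y)+O\big(rV(x)(1+|y|)^8\big).$$

*Proof.* Put
$$k=uy,\qquad Q=1+|y|,\qquad \eta=\sqrt{h/x},\qquad \gamma=(hx)^{1-\alpha/2}.$$
The expectation and $\phi_{\theta_0}$ are bounded, and $rV\ge hV=hx+\eta^2$. We may therefore assume $hx\le1$ and $\eta Q^4\le c_0$, where $c_0>0$ is a constant fixed below. In particular $\sqrt{hx}\le\gamma\le1$.

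*An exact formula.* Let $\lambda=k/\sqrt{hx}$. Define a continuous function $w$ on $[0,2]$, with $\operatorname{Re}w\le0$, by
$$w_t=x\{v_{ht}(i\lambda-q/x)-i\lambda\},\qquad w_{1+t}=x\{v_{ht}(w_1/x-i\lambda)+i\lambda\},\qquad0\le t\le1.$$
Apply (2) on $[h,2h]$ and then on $[0,h]$. The terms in $i\lambda$ cancel, leaving
$$\mathbb E_x[Te^{iy\rho}]=\exp\Big\{w_2-w_0+a\eta^2\int_0^2w_t\,dt\Big\}.\tag{5}$$
Let $k_t=k$ for $t<1$ and $k_t=-k$ for $t>1$. The equation for $v$ becomes
$$\dot w_t=\frac{\sigma^2}2(ik_t+\eta w_t)^2+J(ik_t+\eta w_t),\qquad w_0=-q,$$
where $J(z)=-b\sqrt{hx}\,z-\delta\gamma(-z)^\alpha/\cos(\pi\alpha/2)$. On the closed left half-plane,
$$J(0)=0,\qquad |J'(z)|\le C\gamma(1+|z|),\qquad J(ik)+J(-ik)=-2\delta\gamma|k|^\alpha.$$

*A bound on $w$.* As long as $\eta|w|\le1$, we have $|\dot w|\le CQ^2$. Hence $|w|\le C_0Q^2$ up to that time, with $C_0$ independent of $c_0$. Choose $c_0=1/(2C_0)$. Then this bound gives $\eta|w|\le1/2$, so by continuity it holds on all of $[0,2]$.

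*Expansion.* It follows that
$$\dot w_t=-\frac{\sigma^2k^2}2+J(ik_t)+i\sigma^2\eta k_tw_t+O\big(\eta(\eta+\gamma)Q^4\big).\tag{6}$$
Since $w_0$ is real, taking imaginary parts gives $\operatorname{Im}w_t=O((\eta+\gamma)Q^3)$. Integrating (6) shows that (5) equals $\phi_{\theta_0}(x,y)e^{\Xi}$, where
$$\Xi=i\sigma^2\eta\int_0^2k_tw_t\,dt+O\big(\eta(\eta+\gamma)Q^4\big).$$
Thus $\Xi=O(\eta Q^4)$, which is bounded. The bound on $\operatorname{Im}w$ gives $\operatorname{Re}\Xi=O(\eta(\eta+\gamma)Q^4)$. Consequently
$$\operatorname{Re}e^\Xi=1+\operatorname{Re}\Xi+O(|\Xi|^2)=1+O\big(\eta(\eta+\gamma)Q^8\big).$$
Finally, $\eta(\eta+\gamma)=h/x+rx^{(1-\alpha)/2}\le2rV$. Taking real parts in (5) completes the proof. ∎

## 4. From cosines to test functions

Let $\mathcal A$ be the class of functions
$$g(v)=\int\cos(yv)\,\nu_g(dy),$$
where $\nu_g$ is a finite signed measure with all absolute moments finite. This class is an algebra containing the constants and the cosine. By Fourier inversion it contains every even smooth function with compact support. In particular $f_1,f_2,f_3\in\mathcal A$.

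For $g\in\mathcal A$, Fubini's theorem and the identity $c_\beta\int(1-\cos yv)|v|^{-1-\beta}dv=2|y|^\beta$ give
$$P_\theta g(x)=\int\phi_\theta(x,y)\,\nu_g(dy),\qquad \psi_g(\beta)=-2\int|y|^\beta\nu_g(dy).\tag{7}$$
Integrating Lemma 3 against $\nu_g$ gives, uniformly for bounded $q$,
$$\mathbb E_x[Tg(\rho)]=P_{\theta_0}g(x)+O(rV).\tag{8}$$

Now replace the coordinate $\kappa$ by
$$\tau=\kappa e^{(\beta-\alpha)\ell}.$$
The map $(s,\kappa,\beta)\mapsto(s,\tau,\beta)$ is a bijection of $\Theta$ that fixes $\theta_0$. In the new coordinates,
$$\phi_\theta(x,y)=\exp\{-su^2y^2-2\tau\varepsilon\,x^{1-\beta/2}|y|^\beta\}.\tag{9}$$
The small quantities $u$ and $\varepsilon$ do not depend on $\theta$.

**Lemma 4.** *Let $g\in\mathcal A$ vanish near $0$. Uniformly for $(s,\beta)$ in a compact subset of $(0,\infty)\times(1,2)$ and $h^2\le\tau\varepsilon\le u^2$,*
$$P_\theta g(x)=O(\tau\varepsilon\sqrt V),\qquad P_\theta g(x)=\tau\varepsilon\{x^{1-\beta/2}\psi_g(\beta)+O(u^2V)\}.$$

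*Proof.* Write (9) as $e^{-A-D}$, with $A=su^2y^2$. The integral $\int e^{-A}d\nu_g$ is the expectation of $g$ under a centred Gaussian law of variance $2su^2$. Since $g$ is bounded and vanishes near $0$, this is $O(e^{-c/u^2})$ for some $c>0$. Since $p>1/2$, it is $O(h^3)$, and hence $O(\tau\varepsilon u^2)$.

Now integrate the inequalities
$$|e^{-A-D}-e^{-A}|\le D,\qquad |e^{-A-D}-e^{-A}+D|\le D(A+D)$$
against $|\nu_g|$, and use (7) and $x^{1-\beta/2}\le\sqrt V$. ∎

## 5. The stable limit of the estimating function

Let $A_n=\sqrt n\operatorname{diag}(u^{-2},\varepsilon^{-1/2},\varepsilon^{-1/2})$.

**Proposition 5.** *Under the assumptions of Theorem 1, $A_nF_n(\theta_0)\to\Sigma^{1/2}\mathcal N$ stably in law.*

*Proof.* Fix $\zeta\in\mathbb R^3$ and write $P=P_{\theta_0}$. Put
$$\xi=\frac1n\zeta^\top A_n\{f(\rho)-Pf(x)\},$$
and let $\xi_j$ be the same expression evaluated at $(x_j,\rho_j)$. We must show that, for every random variable $Y$ with $|Y|\le1$,
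$$\mathbb E\big[Ye^{i\sum_j\xi_j}\big]\to\mathbb E\big[Ye^{-\zeta^\top\Sigma\zeta/2}\big].\tag{10}$$

**Step 1: one block.** Let $C_{kl}=P(f_kf_l)-Pf_k\,Pf_l$. From $\cos^2v=(1+\cos2v)/2$ and (9),
$$C_{11}=\tfrac12(1-e^{-2\sigma^2u^2})^2+O(\varepsilon V)=u^4\{2\sigma^4+o(V)\}.$$
For $k,l\in\{2,3\}$, Lemma 4 gives
$$C_{1k}=O(\varepsilon V)=o(u^2\sqrt\varepsilon\,V),\qquad C_{kl}=\varepsilon\{\delta x^{1-\alpha/2}\psi_{f_kf_l}(\alpha)+o(V)\}.$$
Accordingly, define
$$G(x)=2\sigma^4\zeta_1^2+\delta x^{1-\alpha/2}\psi_{(\zeta_2f_2+\zeta_3f_3)^2}(\alpha).$$
Then $0\le G\le C\sqrt V$. By (3), $G_n:=\frac1n\sum_jG(x_j)\to\zeta^\top\Sigma\zeta$ in probability.

As a function of $\rho$, the variable $\xi$ is a linear combination of $1,f_1,f_2,f_3$ with coefficients $O((n\varepsilon)^{-1/2})$. In particular $\xi=o(1)$ uniformly. Applying (8) to these four functions and their products, and using (4), we get
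$$\mathbb E_x[T\xi]=O\Big(\frac{rV}{\sqrt{n\varepsilon}}\Big)=o(V/n),\qquad \mathbb E_x[T\xi^2]=\frac{G(x)}n+o(V/n).$$
Taylor's formula now gives
$$\mathbb E_x[Te^{i\xi}]=\mathbb E_xT-\frac{G(x)}{2n}+o(V/n).$$
The quantity $e^{-G(x)/(2n)}\mathbb E_xT$ has the same expansion. Indeed $G\le C\sqrt V$, and (8) gives $|\mathbb E_xT-1|\le C\min(1,rV)\le C\sqrt{rV}$. Hence, uniformly for bounded $q$,
$$\mathbb E_x\big[T\big(e^{i\xi}-e^{-G(x)/(2n)}\big)\big]=o(V/n).\tag{11}$$

**Step 2: a telescoping sum.** Fix $m>0$ and let $\chi_j=\mathbf 1\{V(x_j)\le m\}$, so that $\sum_j\chi_jV(x_j)\le mn$. Put
$$Z_j=\exp\sum_{l<j}\chi_l\Big(i\xi_l+\frac{G(x_l)}{2n}\Big).$$
Then $|Z_j|\le e^{Cm}$, and
$$Z_{j+1}-Z_j=\chi_jZ_je^{G(x_j)/(2n)}\,\big(e^{i\xi_j}-e^{-G(x_j)/(2n)}\big).\tag{12}$$
The factor before the last bracket is $\mathcal F_{t_j}$-measurable and has modulus at most $\chi_je^{Cm}$. We claim that
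$$\mathbb E[YZ_N]\to\mathbb EY\quad\text{for every integrable }Y.\tag{13}$$

First take $Y=\exp(-\sum_{t\in S}\lambda_tX_t)$, where $S\subset[0,1]$ is finite and $\lambda_t\ge0$. Write
$$\mathbb E[Y(Z_N-1)]=\sum_j\mathbb E[Y(Z_{j+1}-Z_j)].$$
At most $|S|$ blocks $(t_j,t_{j+1}]$ meet $S$, and each contributes $o(1)$ by (12).

For every other block, applying (2) backwards through the later points of $S$ gives
$$\mathbb E[Y\mid\mathcal F_{t_{j+1}}]=U_je^{-z_jX_{t_{j+1}}}.$$
Here $U_j\in[0,1]$ is $\mathcal F_{t_j}$-measurable, and $z_j\in[0,C_Y]$ is deterministic, with $C_Y$ depending only on $Y$. The right side equals $U_je^{-z_jx_j}$ times the weight $T$ of that block, with $q=z_jx_j$. On $\{\chi_j=1\}$ we have $q\le C_Ym$.

By the Markov property at $t_j$, (11) and (12), these blocks contribute in total at most
$$o(1/n)\,\mathbb E\sum_j\chi_jV(x_j)=o(1).$$
This proves (13) for such $Y$.

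The linear span of these variables is an algebra that contains the constants and generates $\mathcal G=\sigma(X_t:t\le1)$. By the monotone class theorem it is dense in $L^1(\mathcal G)$. The variables $Z_N$ are uniformly bounded, so (13) holds on $L^1(\mathcal G)$. They are also $\mathcal G$-measurable, so the general case follows on replacing $Y$ by $\mathbb E[Y\mid\mathcal G]$.

**Step 3: removing the cutoff.** Let $|Y|\le1$. By the convergence of $G_n$ and (13),
$$\mathbb E[Ye^{-G_n/2}Z_N]=\mathbb E[Ye^{-\zeta^\top\Sigma\zeta/2}Z_N]+o(1)\to\mathbb E[Ye^{-\zeta^\top\Sigma\zeta/2}].$$
The variable $e^{-G_n/2}Z_N$ has modulus at most $1$, and it equals $e^{i\sum_j\xi_j}$ when every $\chi_j$ is $1$. The two sides of (10) therefore differ by at most
$$2\,\mathbb P(\text{some }\chi_j=0)+o(1).$$
This probability is at most $\mathbb P(\sup_{t\le1}V(X_t)>m)$. Letting $n\to\infty$ and then $m\to\infty$ proves (10). ∎

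## 6. Proof of Theorem 1

Regard $F_n$ as a function of $\vartheta=(s,\tau,\beta)$, and put
$$D_n=n^{-1/2}\operatorname{diag}(1,\varepsilon^{-1/2},\varepsilon^{-1/2}).$$

**The Jacobian.** Let $d_n\to0$ be any positive sequence. The following estimates are uniform on $|\vartheta-\theta_0|\le d_n$. By (7), (9) and Lemma 4,
$$\partial_sP_\theta f_1=-u^2\{1+o(V)\},\qquad \partial_sP_\theta f_k=u^2P_\theta(f_k'')=O(\varepsilon V)\quad(k=2,3).$$
Write $\nabla'$ for the gradient in $(\tau,\beta)$. For $k=1,2,3$,
$$\begin{aligned}\nabla'P_\theta f_k&=-2\varepsilon\int\phi_\theta(x,y)\,\nabla'\big[\tau x^{1-\beta/2}|y|^\beta\big]\,\nu_{f_k}(dy)\\&=\varepsilon\Big\{\nabla'\big[\tau x^{1-\beta/2}\psi_{f_k}(\beta)\big]\Big|_{(\delta,\alpha)}+o(V)\Big\}.\end{aligned}$$
The last equality uses (7) and two bounds. First, $1-\phi_\theta=O(u^2\sqrt V(1+y^2))$. Second, the first and second derivatives of $\tau x^{1-\beta/2}|y|^\beta$ in $(\tau,\beta)$ are $O(\sqrt V(1+y^2))$.

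Now sum over $j$, and apply (3) to $x^{1-\alpha/2}$ and $x^{1-\alpha/2}\ln x$. The two diagonal blocks of $A_n\nabla F_nD_n$ converge to those of $W$. The off-diagonal blocks are $O_{\mathbb P}(\sqrt\varepsilon/u^2)=o_{\mathbb P}(1)$. Thus
$$\sup_{|\vartheta-\theta_0|\le d_n}\|A_n\nabla F_n(\vartheta)D_n-W\|\xrightarrow{\mathbb P}0.\tag{14}$$

**The root.** Put $H_n(t)=W^{-1}A_nF_n(\theta_0+D_nt)$. Stable convergence is preserved under multiplication by a fixed random matrix. Proposition 5 and the symmetry of $\mathcal N$ therefore give
$$-H_n(0)\to W^{-1}\Sigma^{1/2}\mathcal N\quad\text{stably in law}.$$
By (4), $\ell\|D_n\|\to0$. Hence (14) gives
$$\omega_n:=\sup_{|t|\le\ell}\|\nabla H_n(t)-\mathrm{Id}\|\xrightarrow{\mathbb P}0.$$

The event $\{\omega_n\le1/2,\ |H_n(0)|\le\ell/2\}$ has probability tending to one. On it, $t\mapsto t-H_n(t)$ is a contraction of the ball $\{|t|\le\ell\}$ into itself. Its fixed point $\hat t$ is measurable, being the limit of the iterates from $0$. It satisfies
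$$H_n(\hat t)=0,\qquad |\hat t+H_n(0)|\le\omega_n|\hat t|\le2\omega_n|H_n(0)|.$$
Set $\hat t=0$ off this event. Then $\hat t=-H_n(0)+o_{\mathbb P}(1)$.

**The original coordinates.** Let $(\hat s,\hat\tau,\hat\beta)=\theta_0+D_n\hat t$ and $\hat\theta_n=(\hat s,\hat\kappa,\hat\beta)$, where
$$\hat\kappa=\hat\tau e^{-\ell(\hat\beta-\alpha)}=\hat\tau-\delta\ell(\hat\beta-\alpha)+O_{\mathbb P}\Big(\frac{\ell^2}{n\varepsilon}\Big).$$
The term in $\delta\ell$ is exactly the off-diagonal entry of $\Lambda_n$. By (4),
$$\Lambda_n^{-1}(\hat\theta_n-\theta_0)=\hat t+O_{\mathbb P}\Big(\frac{\ell^2}{\sqrt{n\varepsilon}}\Big)=-H_n(0)+o_{\mathbb P}(1).$$
This gives the stable limit. Consistency follows from $\Lambda_n\to0$. ∎

## 7. Proof of Theorem 2

### (a) Long observation time

The relations (4) hold under the stated assumptions. We check (3).

The generator of $X$ is
$$\mathcal Lg=(a-bx)g'+\frac{\sigma^2}2xg''+\delta c_\alpha x\int_0^\infty\frac{g(x+z)-g(x)-zg'(x)}{z^{1+\alpha}}\,dz.$$
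Since $a>\sigma^2$ and $\alpha<2$,
$$\mathcal LV+bV=a+\frac{2b}x+\frac{\delta c_\alpha}{x^\alpha}\int_0^\infty\frac{z^{1-\alpha}}{1+z}\,dz-\frac{a-\sigma^2}{x^2}\le C.$$
Itô's formula for $e^{bt}V(X_t)$, localization and Fatou's lemma give $\mathbb EV(X_t)\le V(x_0)+C/b$ for all $t$. This proves the first half of (3).

For the second half we use exponential ergodicity, as [1] does. Since $b>0$ and $\sigma>0$, the process has an invariant law $\mu$, and
$$\|\mathbb P_x(X_t\in\cdot)-\mu\|_{\rm TV}\le C(1+x)e^{-bt};$$
see [8, Theorem 2.6 of the arXiv version]. Together with the bound on $\mathbb EV(X_t)$, this gives $\mu(V)<\infty$.

For bounded $g$ with $\mu(g)=0$, the Markov property yields $|\mathbb E[g(x_j)g(x_l)]|\le Ce^{-2bh|j-l|}$. Hence
$$\mathbb E\Big(\frac1n\sum_jg(x_j)\Big)^2\le\frac C{nh}\to0.$$
This proves the second half of (3) for bounded functions. If $g=O(\sqrt V)$, truncating $g$ at level $M$ changes it by at most $g^2/M\le CV/M$. Letting $M\to\infty$ proves (3) in general.

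In the proof of Proposition 5, now take
$$\chi_j=\mathbf 1\Big\{\sum_{l\le j}V(x_l)\le mn\Big\}.$$
We still have $\sum_j\chi_jV(x_j)\le mn$, and Markov's inequality gives $\mathbb P(\text{some }\chi_j=0)\le C/m$. Since $\Sigma$ is deterministic, (10) and (13) are needed only for $Y=1$. In that case (13) follows by summing (12) and using (11) with $q=0$. Steps 1 and 3 then give $A_nF_n(\theta_0)\to\Sigma^{1/2}\mathcal N$ in law. Since $W$ is also deterministic, Section 6 applies with convergence in law.

### (b) Uniqueness

All error terms below are uniform over $\theta\in\mathcal K$. On this set,
$$h^2\le\tau\varepsilon=\kappa u^\beta h^{1-\beta/2}=o(u^2),$$
so Lemma 4 applies. A zero $\theta$ of $F_n$ satisfies
$$\frac1n\sum_j\{P_\theta f(x_j)-P_{\theta_0}f(x_j)\}=F_n(\theta_0)=\big(o_{\mathbb P}(u^2),o_{\mathbb P}(\varepsilon),o_{\mathbb P}(\varepsilon)\big)^\top,$$
because $A_nF_n(\theta_0)$ is tight.

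Since $P_\theta f_1=1-su^2+o(u^2V)$, the first coordinate gives $s=\sigma^2+o_{\mathbb P}(1)$. With $I_n(\beta)=\frac2n\sum_jx_j^{1-\beta/2}$, the other two give
$$\begin{aligned}\tau\{\psi(\beta)I_n(\beta)+o_{\mathbb P}(1)\}&=\delta\psi(\alpha)I(\alpha)+o_{\mathbb P}(1),\\ \tau\{2^\beta\psi(\beta)I_n(\beta)+o_{\mathbb P}(1)\}&=2^\alpha\delta\psi(\alpha)I(\alpha)+o_{\mathbb P}(1).\end{aligned}$$
By (3), $I_n$ has Lipschitz constant $O_{\mathbb P}(1)$, and
$$I_n(\beta)\ge\frac2n\sum_j\min(1,x_j)\xrightarrow{\mathbb P}\int\min(1,x)\,\mu(dx)>0.$$
Dividing the two equations gives $\beta=\alpha+o_{\mathbb P}(1)$. The first of them then gives $\tau=\delta+o_{\mathbb P}(1)$.

Hence, for some $d_n\to0$, with probability tending to one all zeros in $\mathcal K$ satisfy $|\vartheta-\theta_0|\le d_n$. By (14), with probability tending to one $\|\nabla H_n-\mathrm{Id}\|\le1/2$ on the corresponding convex set of values of $t$. Then $H_n$ is injective on that set, so there is at most one zero in $\mathcal K$. The consistent root $\hat\theta_n$ is that zero.

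### (c) Known $\alpha$

Fix $\beta=\alpha$, so that $\tau=\kappa$, and delete the third coordinate throughout. The upper left $2\times2$ block of $W$ is invertible, so Section 6 applies. In the proof of (b), the equation for $f_2$ alone gives $\tau=\delta+o_{\mathbb P}(1)$. ∎
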